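\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\ac}{\mathcal{AC}}
\newcommand{\str}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title[Tug-of-war and option pricing]{Tug-of-war and option pricing:\\ unbounded pay-offs and the sharp cost\\ of bounded manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tug-of-war model for option pricing of Nystr\"om and Parviainen, who showed that it has a value for positive, bounded, Lipschitz pay-offs. We prove that it has a value for every non-negative continuous pay-off below a sharp Gaussian growth threshold, and that the value is the only non-negative viscosity solution of the pricing equation. We also prove that bounding the controls by $m$ changes the price by $O(1/m)$, for Lipschitz pay-offs and for call options, and that this order is optimal. For Borel pay-offs the game may have no value.
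\end{abstract}

\maketitle

\section{Introduction}

In an illiquid market both parties to an option may be able to move the underlying assets. Nystr\"om and Parviainen \cite{NP} modeled this conflict as a tug-of-war in continuous time. Their main result, \cite[Theorem 1.2]{NP}, states that for a positive, bounded, Lipschitz pay-off the game has a value, and that a parabolic equation involving the infinity Laplacian characterizes it.

These hypotheses admit put options but exclude calls. Moreover, the value is found by compactness, as a limit of games with bounded controls, so one does not learn how much market power a player needs in order to secure it. In this paper we remove the boundedness and Lipschitz hypotheses and determine the exact order of this approximation.

\subsection{Price dynamics}
Let $W=(W_1,\dots,W_{n+1})$ be a Brownian motion on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_s\},\mathbb P)$ satisfying the usual conditions. Fix $T>0$, $r\ge0$, $\mu\in\R^n$ and $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with $\sigma_i>0$. As in \cite{NP}, the log-prices follow
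\begin{equation}\label{dyn}
\begin{split}
dX_i={}&\big(\mu_i+\sigma_i(d^++d^-)(\theta_i^++\theta_i^-)\big)\,ds\\
&+\sigma_i\,dW_i+\sigma_i(\theta_i^+-\theta_i^-)\,dW_{n+1}.
\end{split}
\end{equation}
The holder, who maximizes, chooses $A^+=(\theta^+,d^+)$. The issuer, who minimizes, chooses $A^-=(\theta^-,d^-)$.

\subsection{Fair game option pricing}
We use the controls and strategies of \cite{NP}. The class $\ac$ consists of the progressively measurable processes $A=(\theta,d)$ with values in $\mathbb S^{n-1}\times[0,\infty)$ and $\Lambda(A):=\sup_{\omega,s}d<\infty$. The class $\str$ consists of the maps $\rho:\ac\to\ac$ with $\Lambda(\rho):=\sup_A\Lambda(\rho(A))<\infty$ and the following property. For each $\tau\in[0,T]$, if two controls have the same $\Lambda$ and almost surely agree a.e.\ on $[0,\tau]$, then the same is true of their images. We write $\ac_k$ and $\str_k$ for the subclasses with $\Lambda\le k$. For a Borel pay-off $g\ge0$ and $X(t)=x$, let
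\[
J^{(x,t)}(A^+,A^-)=\E\big[e^{-r(T-t)}g(X(T))\big].
\]

\begin{definition}
The upper and lower values are
\begin{align*}
U^+(x,t)&=\sup_{\rho^+\in\str}\inf_{A^-\in\ac}J^{(x,t)}(\rho^+(A^-),A^-),\\
U^-(x,t)&=\inf_{\rho^-\in\str}\sup_{A^+\in\ac}J^{(x,t)}(A^+,\rho^-(A^+)).
\end{align*}
The game has a value if they agree. When the holder is restricted to $\str_k$ or $\ac_k$, and the issuer to $\ac_l$ or $\str_l$, we write $U^\pm_{k,l}$.
\end{definition}

\subsection{Statement of main results}
The pricing equation is
\begin{equation}\label{price}
\begin{split}
\partial_tU&+\frac{2}{|\Sigma DU|^2}\sum_{i,j=1}^n\sigma_i^2\sigma_j^2U_{x_i}U_{x_j}U_{x_ix_j}\\
&+\frac12\sum_{i=1}^n\sigma_i^2U_{x_ix_i}+\mu\cdot DU-rU=0\quad\text{in }\R^n\times(0,T).
\end{split}
\end{equation}
A solution is a function which is continuous on $\R^n\times[0,T]$ and solves the equation in the viscosity sense, with the semicontinuous envelopes of the operator used where the gradient vanishes. No growth condition is part of this definition.

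\begin{theorem}\label{thmA}
Let $g$ be continuous, and assume that
\begin{equation}\label{growth}
0\le g(x)\le C_0\exp\big(\alpha|\Sigma^{-1}x|^2\big),\qquad 0<10\alpha T<1.
\end{equation}
Then \eqref{price} has exactly one non-negative solution $U$ with $U(\cdot,T)=g$, and
\[
U^+\equiv U^-\equiv U\quad\text{on }\R^n\times[0,T].
\]
Moreover, $U^\pm_{k,l}\to U$ locally uniformly as $\min\{k,l\}\to\infty$.
\end{theorem}

\begin{theorem}\label{thmB}
There is an absolute constant $C$ with the following property. Let $g\ge0$ be locally Lipschitz with $|\Sigma Dg|\le L+\lambda g$ a.e., where $L,\lambda\ge0$. If $k,l\ge m>0$ and $m\ge C\lambda(n+\lambda\sqrt T)$, then
\begin{equation}\label{rate}
|U^\pm_{k,l}-U|\le\frac{C(n+\lambda\sqrt T)}{m}\,(L+\lambda U)\quad\text{on }\R^n\times[0,T].
\end{equation}
If instead $g\ge0$ is uniformly continuous and $k,l\ge m>0$, then
\begin{equation}\label{rate2}
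|U^\pm_{k,l}-U|\le Cn\,\omega(1/m),\qquad\omega(\delta):=\sup_{x\in\R^n,\,|z|\le\delta}|g(x+\Sigma z)-g(x)|.
\end{equation}
\end{theorem}

For the pay-offs of \cite{NP} the error is therefore at most $CnL/m$, whatever the maturity. The next theorem shows that the growth threshold and the rate are sharp, and that continuity cannot simply be dropped.

\begin{theorem}\label{thmC}
The following hold in every dimension.
\begin{enumerate}
\item[(a)] If $g(x)=\exp(\alpha x_1^2/\sigma_1^2)$ and $10\alpha T\ge1$, then $U^\pm(\cdot,0)\equiv\infty$.
\item[(b)] If $g(x)=2-\exp(-x_1^2/\sigma_1^2)$, then $(U-U^-_{m,m})(-\mu T,0)\ge c/m$ for some $c>0$ and all large $m$.
\item[(c)] There is a Borel function $g:\R^n\to\{0,1\}$ such that $U^-(x,t)=0$ and $U^+(x,t)=e^{-r(T-t)}$ for all $x$ and all $t<T$.
\end{enumerate}
\end{theorem}

\begin{example}
Theorem \ref{thmA} covers every non-negative continuous pay-off of polynomial growth in the prices $e^{x_i}$, at every maturity. This includes calls, spread options and power options. The index call $g=(\sum_iw_ie^{x_i}-K)_+$, with $w_i,K\ge0$, satisfies \eqref{rate} with $\lambda=\max_i\sigma_i$ and $L=\lambda K$.
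\end{example}

\begin{remark}\label{variant}
The non-linear term printed in \cite{NP} is
\[
2|DU|^{-2}\sum_{i,j}\sigma_i\sigma_jU_{x_i}U_{x_j}U_{x_ix_j}.
\]
It agrees with the one in \eqref{price} when the $\sigma_i$ are equal. In general it corresponds to the dynamics \eqref{dyn} with the factor $\sigma_i$ deleted from the drift. Theorem \ref{thmA} also holds for that variant of the game and the equation, see Remark \ref{variant2}. Theorems \ref{thmB} and \ref{thmC} are stated for \eqref{dyn}.
\end{remark}

\subsection{Relation to the literature and economic relevance}
The link between tug-of-war and non-linear equations goes back to \cite{PSSW,PS}, and to \cite{MPR} in the parabolic case. The continuous time game is due to Atar and Budhiraja \cite{AB}. The closest work after \cite{NP} is that of Heino \cite{He}, who treats the normalized $p(x,t)$-Laplacian. There too the pay-off is bounded and Lipschitz, uniqueness is proved under linear growth, and the bound on the controls is removed by compactness. We know of no earlier rate for this limit. In economic terms, Theorem \ref{thmB} says that market power of order $1/\eps$ secures the fair price up to an error $\eps$, however strong the opponent is.

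The uniqueness in Theorem \ref{thmA} is a non-linear version of Widder's theorem \cite{Wi}. The standard comparison principle for singular equations \cite{GGIS} requires linear growth; see also \cite{BG} for the Cauchy problem for the normalized $p$-Laplacian. For the evolutionary infinity Laplacian, Leonori and Urbano \cite{LU} reach polynomial growth and point to Tychonoff's growth as the best one can aim at. We reach that growth for \eqref{price}, but we use the sign of the solution in an essential way. Sign-changing pay-offs of Gaussian growth are not treated here, and we do not claim that the factor $n$ in Theorem \ref{thmB} is optimal.

Several of our tools have predecessors. The logarithmic gradient bound follows the method of Hamilton \cite{Ha} and Souplet and Zhang \cite{SZ}; see \cite{KN} for related non-linear estimates. Bernstein's method is applied to time derivatives for $p$-Laplace type equations in \cite{LLYZ,LY}. Convolutions over balls appear in Armstrong and Smart \cite{AS}, and with a variable radius in Caffarelli \cite{Ca}. Diffusions running at different speeds are coupled by Kuwada \cite{Ku}. Theorem \ref{thmC}(c) rests on the existence of singular transition probabilities, as in Fabes and Kenig \cite{FK}.

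\subsection{Brief outline of the proofs}
The main step towards Theorem \ref{thmA} is uniqueness. The difficulty is that a function which localizes at infinity changes the direction of the gradient, and hence the operator. We first construct one solution whose logarithm has a gradient of linear growth. We then compare it with any other solution by doubling variables at distance about $(|x|\log|x|)^{-1}$. The change of direction then acts like a drift of size $|x|\log|x|$, which is too weak to reach infinity in finite time.

For Theorem \ref{thmB} we turn the limit solution into a barrier for the bounded games, by an infimal convolution in space and time. The kernel confines the spatial shift to a ball of radius $Cn/m$. Well inside this ball the time derivative dominates. Near its boundary we change the speed of one clock so that the two radial variances agree, and the large radial second derivative of the kernel drops out.

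\section{Preliminaries}

The substitution
\[
U(x,t)=e^{-r(T-t)}u\big(\Sigma^{-1}(x+\mu(T-t)),\,T-t\big)
\]
reduces both the game and the equation to the case $\Sigma=I$, $\mu=0$, $r=0$, which we assume from now on. In $u$, $u^\pm$ and $u^\pm_{k,l}$ the second variable is the time to maturity. We write $u[g]$, and so on, to display the pay-off.

For $p\ne0$ let $e(p)=p/|p|$, and set
\[
a(p)=I+4e(p)\otimes e(p),\qquad F(p,M)=\tfrac12\tr(a(p)M).
\]
The terminal value problem becomes
\begin{equation}\label{lim}
u_t=F(Du,D^2u),\qquad u(\cdot,0)=g.
\end{equation}
The envelopes $F^*(0,M)$ and $F_*(0,M)$ are the maximum and the minimum of $F(p,M)$ over $|p|=1$. A prime on a vector or matrix denotes the transpose.

\subsection{Bellman-Isaacs equations with bounded action sets}
Let
\[
\Phi=\tfrac12\tr M+\tfrac12(\theta^+-\theta^-)'M(\theta^+-\theta^-)+(d^++d^-)(\theta^++\theta^-)\cdot p.
\]
With $0\le d^+\le k$ and $0\le d^-\le l$, put
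\[
H^+_{k,l}(p,M)=\min_{\theta^-,d^-}\max_{\theta^+,d^+}\Phi,\qquad
H^-_{k,l}(p,M)=\max_{\theta^+,d^+}\min_{\theta^-,d^-}\Phi.
\]

\begin{lemma}\label{FS}
Let $k,l>0$. Comparison holds for continuous sub- and supersolutions of $u_t=H^\pm_{k,l}(Du,D^2u)$ of at most linear growth. If $g$ is bounded and Lipschitz, there is a unique bounded solution with initial value $g$. It is uniformly continuous, and it equals $u^\pm_{k,l}[g]$ on $\R^n\times[0,T]$.
\end{lemma}

This is the theorem of Fleming and Souganidis \cite{FS}. For the present notion of strategy it is proved in \cite[Lemmas 2.7, 2.10 and 3.1]{NP}, by the method of \cite{Sw}. Since $k=l$ there, we recall the argument, which uses only compactness of the two action sets.

Let $u$ be the solution for $H=H^-_{k,l}$. Sup-convolution, a small time shift and mollification give smooth $w_\delta$ with $|w_\delta-u|\le\eps$ and $\partial_tw_\delta\le H(Dw_\delta,D^2w_\delta)+f_\delta$. Here $f_\delta\ge0$ is uniformly bounded and tends to zero a.e. By Krylov's estimate \cite[Chapter 2]{Kr}, the expected integral of $f_\delta$ along the process tends to zero, uniformly in the controls. Fix a small $\delta$. On each interval of a fine partition, let the holder use an action that is optimal in $H(Dw_\delta,D^2w_\delta)$ at the left endpoint. Against a given strategy this defines a control by induction, and It\^o's formula gives $u^-_{k,l}\ge u-3\eps$. Inf-convolution and the issuer's optimal reply give the opposite bound. The conditions on $\Lambda$ are met by giving $d$ its largest allowed value at the single time $T$. The case of $H^+_{k,l}$ is symmetric.

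\subsection{Extremal operators and compactness}
Define
\[
\PP(M)=\max_{|\xi|\le2}\tfrac12\tr\big((I+\xi\otimes\xi)M\big).
\]
Let $G_m(0,M)=\PP(M)$ and, for $p\neq0$ and $e=e(p)$,
\begin{equation}\label{Gm}
G_m(p,M)=\max_{|\xi-e|=1}\Big\{\tfrac12\tr\big((I+\xi\otimes\xi)M\big)-\frac m2|p|\,|\xi-2e|^2\Big\}.
\end{equation}

\begin{lemma}\label{ham}
If $k,l\ge m$, then
\[
-\PP(-M)\le-G_m(-p,-M)\le H^\pm_{k,l}(p,M)\le G_m(p,M)\le\PP(M).
\]
Moreover, $|H^\pm_{k,l}(p,M)-F(p,M)|\le2\|M\|^2/(m|p|)$ for $p\ne0$.
\end{lemma}

\begin{proof}
The case $p=0$ is clear. For $p\neq0$ take $\theta^-=-e$, $d^-=m$ and $\xi=\theta^++e$. Then
\[
(d^++m)(\theta^+-e)\cdot p\le-\tfrac m2|p||\xi-2e|^2,
\]
so $H^-_{k,l}\le H^+_{k,l}\le G_m$. The lower bounds are symmetric. Finally, with $\delta=|\xi-2e|$, the expression in braces in \eqref{Gm} is at most $F(p,M)+2\|M\|\delta-\frac m2|p|\delta^2$.
\end{proof}

Thus solutions of \eqref{lim}, and of all the Bellman-Isaacs equations, satisfy
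\begin{equation}\label{pucci}
-\PP(-D^2u)\le u_t\le\PP(D^2u)
\end{equation}
in the viscosity sense. We use two known facts about such functions.

First, the Krylov-Safonov theory applies to \eqref{pucci}, see \cite{Wa,IS}. It gives interior H\"older estimates and the parabolic Harnack inequality. It also gives the local maximum principle: for every $q>0$, the value at $(x,t)$ of a non-negative subsolution is at most $C(n,q)$ times its $L^q$ quasi-norm on $B_1(x)\times(t-1,t)$.

Second, in \eqref{lim} it suffices to use test functions with $D\varphi\neq0$, or with $D\varphi=0$ and $D^2\varphi=0$, at the contact point. This local statement is in \cite[Lemma 2]{MPR}; see also \cite[Lemma 4.5]{NP}. For a continuous function satisfying \eqref{pucci}, we therefore only need to check the case $D\varphi\ne0$.

A direct calculation shows that
\[
\Gamma_\alpha(x,t)=(1-10\alpha t)^{-(n+4)/10}\exp\Big(\frac{\alpha|x|^2}{1-10\alpha t}\Big)
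\]
satisfies $\partial_t\Gamma_\alpha=\PP(D^2\Gamma_\alpha)$ for $10\alpha t<1$.

\begin{lemma}\label{compact}
Let $u_j$ be bounded continuous functions on $\R^n\times[0,\infty)$ satisfying \eqref{pucci}. Assume that their initial values $g_j$ satisfy \eqref{growth} with common constants and converge locally uniformly to $g$. Then $0\le u_j\le C_0\Gamma_\alpha$ on $\R^n\times[0,T]$, and a subsequence converges locally uniformly there.
\end{lemma}

\begin{proof}
Since $\Gamma_\alpha$ is smooth and tends to infinity with $|x|$, we may compare $u_j$ with $C_0\Gamma_\alpha$ and with $-\eps\Gamma_\alpha$. This gives the bounds, on a time interval slightly longer than $[0,T]$. The H\"older estimates give equicontinuity for $t>0$.

Fix $\alpha<\alpha_1<1/(10T)$, $x_0\in\R^n$ and $\eps>0$. For $K$ and $j$ large, the inequality
\[
|u_j(x,t)-g(x_0)|\le\eps+K\big(\Gamma_{\alpha_1}(x-x_0,t)-1\big)
\]
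holds at $t=0$, and hence for $t\le T$. This gives equicontinuity at $t=0$.
\end{proof}

\section{The limit equation: existence and uniqueness}

Let $h(p)=\frac12p'a(p)p$, with $h(0)=0$. This function is homogeneous of degree two, and $\frac12|p|^2\le h(p)\le\frac52|p|^2$. If $u>0$ solves \eqref{lim} and $\iota\in\{1,-1\}$, then $V=\iota\log u$ solves
\begin{equation}\label{log}
V_t=F(DV,D^2V)+\iota h(DV).
\end{equation}
We write $\jx=(9+|x|^2)^{1/2}$, so that $\log\jx\ge1$.

\subsection{A solution with logarithmic derivative bounds}

\begin{lemma}\label{good}
Let $g\ge1$ be continuous and satisfy \eqref{growth}. Then \eqref{lim} has a solution $u\geq1$ on $\R^n\times[0,T]$ such that $V=\log u$ is locally Lipschitz in $x$ for $t>0$, and
\begin{equation}\label{grad}
V\le K\jx^2,\qquad|DV|\le K\jx/\sqrt t,
\end{equation}
where $K=K(n,T,\alpha,C_0)$. If $\log g$ is $\lambda$-Lipschitz, then $V$ is locally Lipschitz in $(x,t)$ for $t>0$, and
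\begin{equation}\label{time}
|DV|\le\lambda,\qquad|V_t|\le\Theta(t):=3\lambda\big(\sqrt{n/t}+\lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_j:\R^n\to[-j,j]^n$ fold each coordinate by repeated reflection. This map is periodic and $1$-Lipschitz, and $|\pi_j(x)|\le|x|$. Let $V_j(\cdot,0)$ be a mollification of $\log g\circ\pi_j$ within distance $1/j$ of it.

Take a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Put
\[
a_j(p)=I+4\chi(j|p|)\,e(p)\otimes e(p),\qquad h_j(p)=\tfrac12p'a_j(p)p.
\]
The equation
\[
\partial_tV_j=\tfrac12\tr\big(a_j(DV_j)D^2V_j\big)+h_j(DV_j)
\]
is uniformly parabolic with smooth coefficients, and the maximum principle bounds $V_j$ and $DV_j$. By the classical theory \cite[Chapter VI]{LSU} it has a global smooth periodic solution $V_j\ge0$.

The function $u_j=e^{V_j}$ satisfies \eqref{pucci}, and it solves the equation in \eqref{lim} where $|Du_j|\ge u_j/j$. By Lemma \ref{compact}, a subsequence converges to a solution $u$ of \eqref{lim}, and $V_j\le K\jx^2$. It remains to prove the derivative bounds for $V=V_j$, uniformly in $j$.

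The linearized operator is $\LL=\partial_t-\frac12\tr(a_j(DV)D^2\,\cdot\,)-\mathbf b\cdot D$, where
\[
\mathbf b_i=\tfrac12\tr\big(\partial_{p_i}a_j(DV)D^2V\big)+\partial_{p_i}h_j(DV).
\]
We have $\LL V_t=\LL V_{x_i}=0$, and hence
\begin{equation}\label{bochner}
\LL|DV|^2=-\tr\big(a_j(DV)(D^2V)^2\big)\le-|D^2V|^2.
\end{equation}
Where $|DV|>1$, homogeneity gives $\mathbf b\cdot DV=2h(DV)$, and
\begin{equation}\label{LV}
\LL V=-h(DV)\le-\tfrac12|DV|^2,\qquad|\mathbf b|\le C\Big(\frac{|D^2V|}{|DV|}+|DV|\Big).
\end{equation}

Let $R\ge1$, and let $\zeta$ be a standard cut-off function for $B_R\subset B_{2R}$. Put $M=1+\sup_{B_{2R}\times[0,T]}V$, so that $M\le CR^2$. Let $\kappa$ be the maximum of $t\zeta^2|DV|^2/(M-V)$ on $\overline B_{2R}\times[0,T]$.

Suppose that $\kappa>T$. At a maximum point we have $t>0$, $\zeta>0$ and $|DV|>1$, and $t\zeta^2|DV|^2+\kappa V$ also has a maximum there. By \eqref{bochner}, \eqref{LV} and Young's inequality,
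\begin{align*}
\LL(\zeta^2|DV|^2)&\le-\zeta^2|D^2V|^2+\frac{C|DV|^2}{R^2}+\frac{C\zeta}R\big(|DV||D^2V|+|DV|^3\big)\\
&\le C|DV|^2\big(R^{-2}+R^{-1}\zeta|DV|\big).
\end{align*}
At this point $\LL(t\zeta^2|DV|^2+\kappa V)\ge0$ and $t\zeta^2|DV|^2\le\kappa M$. Dividing by $|DV|^2$, we obtain
\[
\kappa/2\le1+CTR^{-2}+CR^{-1}\sqrt{T\kappa M}.
\]
Hence $\kappa\le C$ in all cases, and $t|DV|^2\le CR^2$ on $B_R$. This proves \eqref{grad}.

If $\log g$ is $\lambda$-Lipschitz, then \eqref{bochner} gives $|DV|\le\lambda$. Let $Y=(|V_t|-\frac52\lambda^2)_+$. The equation and the Cauchy-Schwarz inequality give
\[
4Y^2\le(n+4)\tr\big(a_j(DV)(D^2V)^2\big).
\]
Therefore $\LL\big(4tY^2+(n+4)|DV|^2\big)\le0$ where $Y>0$. The maximum principle on the torus yields $4tY^2\le(n+4)\lambda^2$, and \eqref{time} follows.
\end{proof}

\subsection{Comparison and uniqueness}

\begin{lemma}\label{comp}
Let $V_1,V_2\in C(\R^n\times[0,T])$ be a subsolution and a supersolution of \eqref{log}, with $V_1\le V_2$ at $t=0$. Assume that $|V_1|,|V_2|\le K\jx^2$, and that $V_2$ is locally Lipschitz in $x$ for $t>0$, with $|DV_2|\le K\jx/\sqrt t$. Then $V_1\le V_2$.
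\end{lemma}

\begin{proof}
By parabolic scaling we may assume that $T=1$. Constants $C$ depend only on $n$ and $K$, as does the constant $C_1$, which is fixed in \eqref{final} below. For $N\ge3$ and $\eta>0$ define
\begin{align*}
\nu(x,t)&=N t^{-3/4}\jx\log\jx,&\psi(x,z,t)&=N^{-1}\nu^{-2}\cosh(\nu|z|),\\
\gamma(t)&=3\exp(4C_1Nt^{1/4}),&\phi(x,t)&=\eta\, e^{C_1\gamma(1)^2t}\jx^{\gamma(t)},
\end{align*}
and $\beta(t)=8C_1N^{-1/2}\big(t^{1/8}+(1-t)^{-1}\big)$. We claim that
\begin{equation}\label{double}
V_1(x,t)-V_2(y,t)-\psi(x,x-y,t)-\phi(x,t)-\beta(t)\le0
\end{equation}
for $x,y\in\R^n$ and $0<t<1$. The lemma follows by taking $y=x$, letting $\eta\to0$, and then letting $N\to\infty$.

Suppose that \eqref{double} fails. We have $\phi\ge\eta\jx^3$ and $\psi\ge t^{-3/2}|z|^4/24$. By the growth assumption and the initial inequality, the left side of \eqref{double} then attains a positive maximum at a point $(x,y,t)$ with $0<t<1$. At this point put
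\[
z=x-y,\qquad\varrho=\nu|z|,\qquad p=D_z\psi,\qquad q=D_x\psi+D\phi,
\]
where $D_x\psi$ is taken with $z$ fixed.

\emph{Step 1: the size of the penalty.} The vector $p$ is a subgradient of $V_2(\cdot,t)$ at $y$. Hence $|p|\le K(\jx+|z|)/\sqrt t$, and
\[
\sinh\varrho=N\nu|p|\le K\nu^2(1+\varrho).
\]
It follows that
\[
1+\varrho\le C\log\nu\le C\log N\,(1+|\log t|)\log\jx.
\]
In particular $|z|\le C$ and $|p|\le C\jx/\sqrt t$. Therefore
\[
\psi\le\frac1{N\nu^2}+\frac{|p|}\nu\le\frac{Ct^{1/4}}{N\log\jx}.
\]
Combining the last two displays, we get
\begin{equation}\label{small}
(1+\varrho)\psi+(1+\varrho)^2\jx^{-2}\psi\le CN^{-1/2}t^{1/8}.
\end{equation}

Next, $|\nu_t|\le\nu/t$, $|D\nu|\le C\nu/\jx$ and $|D^2\nu|\le C\nu/\jx^2$. Differentiating $\psi$, we find that
\begin{equation}\label{dpsi}
|\psi_t|\le C(1+\varrho)\psi/t,\qquad|D_x\psi|\le C(1+\varrho)\psi/\jx.
\end{equation}
Its second derivative in a direction $(v,w)$ of the variables $(x,z)$ is at most
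\begin{equation}\label{ddpsi}
C\psi\big((1+\varrho)^2\jx^{-2}|v|^2+\nu^2|w|^2\big).
\end{equation}

\emph{Step 2: the viscosity inequalities.} Let $B$ be the Hessian of $\psi(x,x-y,t)+\phi(x,t)$ in $(x,y)$. For each $\eps>0$, the theorem of sums \cite[Theorem 8.3]{CIL} gives a limiting superjet $(\tau_1,p+q,M_1)$ of $V_1$ and a limiting subjet $(\tau_2,p,M_2)$ of $V_2$, with
\[
\tau_1-\tau_2=\psi_t+\phi_t+\beta',\qquad\operatorname{diag}(M_1,-M_2)\le B+\eps B^2.
\]
Write
\[
F^*(p+q,M_1)=\tfrac12\tr(S_1M_1S_1),\qquad F_*(p,M_2)=\tfrac12\tr(S_2M_2S_2).
\]
Here $S_1=a(p+q)^{1/2}$ and $S_2=a(p)^{1/2}$, and a vanishing argument is replaced by a suitable unit vector. In all cases $|S_1-S_2|\le C\vartheta$, where $\vartheta=\min\{1,|q|/|p|\}$, and $\vartheta=1$ if $p=0$.

Apply the matrix inequality to corresponding columns of $S_1$ and $S_2$, subtract the two viscosity inequalities, and let $\eps\to0$. By \eqref{small}, \eqref{dpsi} and \eqref{ddpsi},
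\begin{equation}\label{sum}
\beta'+\phi_t\le C\big(N^{-1/2}t^{-7/8}+\nu^2\psi\vartheta^2+|D^2\phi|+|p||q|+|q|^2\big).
\end{equation}

\emph{Step 3: the error terms.} If $\varrho\le1$, then $\nu^2\psi\le2/N$. If $\varrho>1$, then $\nu\psi\le2|p|$, and
\[
\nu^2\psi\vartheta^2\le\nu^2\psi\Big(\frac{2|D_x\psi|^2}{|p|^2}+\frac{2|D\phi|}{|p|}\Big)\le\frac{8|D_x\psi|^2}\psi+4\nu|D\phi|.
\]
In both cases $\nu^2\psi\vartheta^2\le CN^{-1/2}+4\nu|D\phi|$. Step 1 also gives
\[
|p||q|+|q|^2\le C\big(N^{-1/2}t^{-1/2}+\nu|D\phi|+|D\phi|^2\big).
\]
Since the maximum is positive and $|z|\le C$, we have $\phi\le C\jx^2$. As $|D\phi|\le\gamma\phi/\jx$, this gives $|D\phi|^2+|D^2\phi|\le C\gamma^2\phi$. Thus \eqref{sum} implies
\begin{equation}\label{final}
\beta'+\phi_t\le C_1\big(N^{-1/2}t^{-7/8}+Nt^{-3/4}\gamma\phi\log\jx+\gamma^2\phi\big),
\end{equation}
with a constant $C_1=C_1(n,K)$ that does not depend on the size of $\gamma$ or $\beta$. On the other hand, our definitions give
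\[
\beta'>C_1N^{-1/2}t^{-7/8},\qquad\phi_t=C_1\big(Nt^{-3/4}\gamma\log\jx+\gamma(1)^2\big)\phi.
\]
This contradicts \eqref{final}.
\end{proof}

\begin{theorem}\label{unique}
If $g$ is continuous and satisfies \eqref{growth}, then \eqref{lim} has exactly one non-negative solution on $\R^n\times[0,T]$.
\end{theorem}

\begin{proof}
Let $u$ be the solution given by Lemma \ref{good} for $g+1$. Then $u-1$ is a non-negative solution. Let $v$ be another one, and fix $T_1<T_2<T$.

For $0<t\le T_1$, the point $(x,t)$ can be joined to $(0,T_2)$ by a Harnack chain of length at most $C(1+|\log t|+|x|^2)$. Hence, for some $\kappa>0$,
\[
v(x,t)\le Ct^{-\kappa}e^{C|x|^2}.
\]
For fixed $x$, the function $(v-1-\sup_{B_1(x)}g)_+$ vanishes near $t=0$ on $B_1(x)$. Extended by zero to negative times, it satisfies the second inequality in \eqref{pucci} there. The local maximum principle with $q<1/\kappa$ now gives $v\le Ce^{C|x|^2}$ on $\R^n\times[0,T_1]$.

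Lemma \ref{comp} therefore applies on $[0,T_1]$ to $V_1=\iota\log(1+v)$ and $V_2=\iota\log u$, for both signs $\iota$. Hence $1+v=u$ there, and we let $T_1\to T$.
\end{proof}

\section{Going to the limit: general action sets}

\begin{lemma}\label{approx}
Let $g_j\to g$ locally uniformly, where the $g_j$ are continuous and satisfy \eqref{growth} with common constants. Then $u^\pm_{k,l}[g_j]\to u^\pm_{k,l}[g]$ pointwise, for fixed $k$ and $l$.
\end{lemma}

\begin{proof}
Fix the starting point and $\alpha<\alpha_1<\alpha_2<1/(10T)$. Let $Z$ be the martingale part of $X$, started from zero. By It\^o's formula, $\Gamma_{\alpha_2}(Z(s),T-s)$ is a positive local supermartingale. Hence $\E\exp(\alpha_2|Z(T)|^2)\le\Gamma_{\alpha_2}(0,T)$.

The drift is bounded by $2(k+l)$, so $\E\exp(\alpha_1|X(T)|^2)$ is bounded uniformly in the controls. Since $e^{-\alpha_1|x|^2}|g_j-g|\to0$ uniformly, the expected pay-offs converge uniformly in the controls.
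\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $u$ be the solution from Theorem \ref{unique}. Take $k_j,l_j\to\infty$ and $(x_j,t_j)\to(x,t)$. By Lemma \ref{approx} there are bounded Lipschitz functions $g_j$, satisfying \eqref{growth} with common constants and converging locally uniformly to $g$, such that $u_j=u^\pm_{k_j,l_j}[g_j]$ satisfies
\[
\big|u_j(x_j,t_j)-u^\pm_{k_j,l_j}[g](x_j,t_j)\big|\le1/j.
\]
By Lemmas \ref{FS}, \ref{ham} and \ref{compact}, every subsequence of $(u_j)$ has a locally uniformly convergent subsequence. The limit is non-negative, has initial value $g$, and satisfies \eqref{pucci}. By the last estimate of Lemma \ref{ham}, it satisfies \eqref{lim} for test functions with non-zero gradient. It therefore equals $u$. This proves that $u^\pm_{k,l}\to u$ locally uniformly.

It remains to show that, with $k$ and $l$ ranging over the positive integers,
\begin{equation}\label{paste}
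u^-=\inf_l\sup_ku^-_{k,l},\qquad u^+=\sup_k\inf_lu^+_{k,l}.
\end{equation}
Indeed, $u^\pm_{k,l}$ increases in $k$ and decreases in $l$. The right-hand sides are thus iterated limits, and they equal $u$.

We prove the first identity; the second is symmetric. The inequality $\ge$ holds because $\str=\bigcup_l\str_l$ and $\ac\supset\ac_k$. Conversely, fix the starting point, $l$ and $\eps>0$. For each $k$ choose $\rho_k\in\str_l$ which is $\eps$-optimal for $u^-_{k,l}$. Put $\rho(A)=\rho_k(A)$, where $k$ is the least positive integer with $\Lambda(A)\le k$. The definition of a strategy only compares controls with the same $\Lambda$, so $\rho\in\str_l$. Hence $u^-\le\sup_ku^-_{k,l}+\eps$, and \eqref{paste} follows.
\end{proof}

\begin{remark}\label{variant2}
For the variant in Remark \ref{variant}, the normalized drift is $(d^++d^-)\Sigma^{-1}(\theta^++\theta^-)$. One then takes $e(p)=\Sigma^{-1}p/|\Sigma^{-1}p|$, and replaces $|p|$ by $|\Sigma^{-1}p|$ in \eqref{Gm} and Lemma \ref{ham}. Elsewhere we have only used that $e$ is a smooth odd unit vector field, positively homogeneous of degree zero. The proof of Theorem \ref{thmA} is thus unchanged, with constants that also depend on $\Sigma$.
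\end{remark}

\section{The game with bounded action sets: the sharp rate}

In this section $C$ denotes absolute constants, and $b=1/400$. We now use that $e(p)=p/|p|$, so that $h(p)=\frac52|p|^2$.

\begin{lemma}\label{barrier}
Let $0<\lambda\le b$. Let $V$ be a bounded continuous function on $\R^n\times[0,\infty)$ which solves \eqref{log} and satisfies \eqref{time}. Then there is a continuous viscosity supersolution $w$ of
\begin{equation}\label{weq}
w_t=G_1(Dw,D^2w+\iota\,Dw\otimes Dw)\quad\text{in }\R^n\times(0,\infty),
\end{equation}
bounded on finite time intervals, such that
\[
w(x,0)\ge V(x,0),\qquad w(x,t)\le V(x,t)+C\big(n\lambda+\lambda^2\sqrt t\big).
\]
\end{lemma}

\begin{proof}
Let $R=n/b$ and $s_0=32/b$. For $|z|<R$ and $s,t\ge s_0$ define
\begin{gather*}
E(z)=\frac1{1-|z|^2/R^2},\qquad\psi(z,t,s)=\frac\lambda{s^2}E(z)\cosh\big(b(t-s)\big),\\
\beta(s_0)=0,\qquad\beta'(s)=\frac{2n\lambda}{s^2}+\frac{32\,\Theta(s)}{bs}.
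\end{gather*}
Then $0\le\beta(s)\le C(n\lambda+\lambda^2\log s)$. Set
\[
\widetilde V(x,t)=\inf_{|z|<R,\ s\ge s_0}\big\{V(x-z,s)+\beta(s)+\psi(z,t,s)\big\}.
\]
Locally uniformly in $t$, the infimum may be restricted to a compact set. It is therefore attained, and $\widetilde V$ is continuous.

\emph{Step 1: bounds for $\widetilde V$.} By \eqref{time},
\[
|V(x,t+s)-V(x,t)|\le6\lambda\sqrt{ns}+3\lambda^2s\le4\lambda(n+s)\qquad(s,t\ge0).
\]
The choice $z=0$, $s=t$ gives
\begin{equation}\label{up}
\widetilde V(x,t)\le V(x,t)+\beta(t)+\lambda\le V(x,0)+C\lambda(n+t).
\end{equation}
Every competitor in the infimum is at least
\begin{equation}\label{down}
V(x,0)-\lambda R-4\lambda(n+s)+\lambda s^{-2}\cosh\big(b(t-s)\big).
\end{equation}
Let $t_0=C_2n$, where $C_2$ is a large absolute constant. By \eqref{up} and \eqref{down}, the infimum is not attained at $s=s_0$ when $t\ge t_0$. Also $\cosh(bs/2)\ge4s^3$ for $s\ge2t_0$, so \eqref{down} gives $\widetilde V(x,t_0)\ge V(x,0)-C_3n\lambda$ with an absolute $C_3$. The function
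\[
w(x,t)=\widetilde V(x,t+t_0)+C_3n\lambda
\]
thus satisfies the two asserted inequalities. It remains to show that $\widetilde V$ is a supersolution of \eqref{weq} for $t>t_0$.

\emph{Step 2: transfer of test functions.} Let $\varphi$ touch $\widetilde V$ from below at $(x,t)$, where $t>t_0$. Let $(z,s)$ be a minimizer and $y=x-z$. Then
\[
V(\hat y,\hat s)+\beta(\hat s)+\psi(\hat x-\hat y,\hat t,\hat s)-\varphi(\hat x,\hat t)
\]
has an interior local minimum at $(\hat x,\hat t,\hat y,\hat s)=(x,t,y,s)$. Consequently,
\begin{gather*}
p:=D\varphi=2R^{-2}E\psi z,\qquad\tau:=\varphi_t=b\psi\tanh\big(b(t-s)\big),\\
M:=D^2\varphi\le B:=D_z^2\psi=2R^{-2}E\psi I+8R^{-4}E^2\psi\,z\otimes z.
\end{gather*}
Let $\gamma=\beta'(s)-2\psi/s$. For any $n\times n$ matrix $K$, the choice $\hat t=t$, $\hat x=x+K(\hat y-y)$ produces a function touching $V$ from below at $(y,s)$. Its gradient is $p$ and its time derivative is $\tau-\gamma$. Hence
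\begin{equation}\label{transfer}
\tau-\gamma\ge F_*\big(p,\,K'MK-(K-I)'B(K-I)\big)+\tfrac52\iota|p|^2.
\end{equation}
By \eqref{time} we also have $|p|\le\lambda$ and $|\tau-\gamma|\le\Theta(s)$.

\emph{Step 3: a positive margin.} We claim that
\begin{equation}\label{margin}
\psi\le\frac8b\big(\Theta(s)+\beta'(s)\big),\qquad\gamma\ge\frac{n\lambda}{s^2}.
\end{equation}
If $|\tau|\ge b\psi/4$, then $b\psi/4\le\Theta+\beta'+2\psi/s$. The first inequality follows because $2/s\le b/16$.

If $|\tau|<b\psi/4$, then $\cosh(b(t-s))\le2$, so
\begin{equation}\label{flat}
\psi\le2\lambda s^{-2}E.
\end{equation}
If $E\le2$, this gives $\psi\le4\lambda s^{-2}$. If $E>2$, then $|z|\ge R/2$ and $E\psi/R\le|p|\le\lambda$, so \eqref{flat} gives $\psi^2\le2R\lambda^2s^{-2}$. In both cases $\psi\le\lambda\sqrt{n/s}\le\Theta(s)$.

This proves the first inequality in \eqref{margin}. Since $s\ge32/b$, it implies $\gamma\ge\frac12\beta'-16\Theta/(bs)=n\lambda s^{-2}$, which is the second.

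\emph{Step 4: the case $E\le2n$.} Here $B\ge0$, $\tr B\le36b^2\psi$ and $|p|^2\le4b\lambda\psi\le4b^2\psi$. Thus
\[
\tfrac52\big(\tr B+|p|^2\big)\le100b^2\psi=b\psi/4.
\]
With $K=0$, \eqref{transfer} gives $\tau\ge\gamma-b\psi/4>-b\psi/4$.

Suppose that $\tau<b\psi/4$. Then $\gamma<b\psi/2$, whereas \eqref{flat} and \eqref{margin} give $\psi\le4\gamma$. This is impossible. Hence
\[
\tau\ge b\psi/4\ge\PP(B+p\otimes p)\ge G_1(p,M+\iota\,p\otimes p).
\]

\emph{Step 5: the case $E>2n$.} Here $|z|\ge R/2=200n$ and $|p|\ge2b\psi\ge2|\tau|$. The vector $e=p/|p|$ is an eigenvector of $B$, and $B$ acts on $e^\perp$ as multiplication by $|p|/|z|$.

Let $|\xi-e|=1$ and $\delta=|\xi-2e|\le2$. Write $\xi=ce+\zeta$ with $\zeta\perp e$. Then $c=2-\delta^2/2\in[0,2]$, $|\zeta|\le\delta$ and $4-c^2\le2\delta^2$. The number $\kappa=(5/(1+c^2))^{1/2}$ therefore satisfies
\[
1\le\kappa^2\le\min\{5,1+2\delta^2\},\qquad1-\kappa^{-2}\le\tfrac25\delta^2.
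\]
In the decomposition $\R^n=\R e\oplus e^\perp$, let $S=a(p)^{1/2}=\operatorname{diag}(\sqrt5,I)$ and
\[
Q=\kappa\begin{pmatrix}\sqrt{1+c^2}&0\\[1mm]
\dfrac{c\,\zeta}{\sqrt{1+c^2}}&\Big(I+\dfrac{\zeta\otimes\zeta}{1+c^2}\Big)^{1/2}\end{pmatrix}.
\]
Then $QQ'=\kappa^2(I+\xi\otimes\xi)$, and the first row of $Q-S$ vanishes. The lower left block of $Q-S$ has norm at most $\sqrt5\,\delta$. The lower right block is symmetric, with eigenvalues in $[0,\frac32\delta^2]\subset[0,3\delta]$. The radial eigenvalue of $B$ thus makes no contribution to the following trace, and
\[
\tr\big((Q-S)'B(Q-S)\big)\le9n\delta^2\frac{|p|}{|z|}\le\frac{9}{200}|p|\delta^2.
\]

Put $\mathcal D=\frac12\tr\big((I+\xi\otimes\xi)(M+\iota\,p\otimes p)\big)$, and use \eqref{transfer} with $K=QS^{-1}$. Since $\gamma>0$ and $\kappa^2(1+c^2)=5$, we obtain
\[
\kappa^2\mathcal D\le\tau+\tfrac9{400}|p|\delta^2.
\]
Consequently,
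\[
\mathcal D\le\tau+\tfrac25|\tau|\delta^2+\tfrac9{400}|p|\delta^2\le\tau+\tfrac12|p|\delta^2.
\]
As $\xi$ was arbitrary, $\tau\ge G_1(p,M+\iota\,p\otimes p)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The pay-offs in the theorem grow at most exponentially, so Theorem \ref{thmA} applies for every maturity. Assume first that $g$ is bounded and $L,\lambda>0$. Set
\[
v(x,t)=1+\frac\lambda Lu\Big(\frac xm,\frac t{m^2}\Big),\qquad v^\pm(x,t)=1+\frac\lambda Lu^\pm_{k,l}\Big(\frac xm,\frac t{m^2}\Big).
\]
Then $v$ solves the equation in \eqref{lim}, and $v^\pm$ solves the Bellman-Isaacs equation with bounds $k/m,\,l/m\ge1$. The logarithm of their common initial value is $(\lambda/m)$-Lipschitz. If the constant in the theorem is large, then $\lambda/m\le b$.

By Lemma \ref{good} and Theorem \ref{unique}, we may apply Lemma \ref{barrier} to $\iota\log v$, with $\lambda/m$ in place of $\lambda$. Call the resulting functions $w_\iota$. By homogeneity, $e^{w_1}$ and $-e^{-w_{-1}}$ are supersolutions of $f_t=G_1(Df,D^2f)$. By Lemma \ref{ham}, $e^{w_1}$ is then a supersolution, and $e^{-w_{-1}}$ a subsolution, of the equation for $v^\pm$. Comparison gives, for $t\le m^2T$,
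\[
|\log v^\pm-\log v|\le\eps:=\frac{C\lambda}m\big(n+\lambda\sqrt T\big).
\]
Our assumption on $m$ ensures that $\eps\le1$. Hence $|v^\pm-v|\le2\eps v$, which is \eqref{rate}.

For unbounded $g$, apply this to $\min\{g,j\}$, which satisfies the same gradient condition, and let $j\to\infty$. The bounded game values converge by Lemma \ref{approx}. The solutions converge by Lemma \ref{compact} and Theorem \ref{unique}. The cases $L=0$ and $\lambda=0$ follow by letting these parameters decrease to zero.

Finally, let $g$ be uniformly continuous, and put
\[
L=m\,\omega(1/m),\qquad\tilde g(x)=\inf_y\{g(y)+L|x-y|\}.
\]
Then $\tilde g\ge0$ is $L$-Lipschitz and $0\le g-\tilde g\le\omega(1/m)$. Replacing $g$ by $\tilde g$ changes every game value by at most $\omega(1/m)$. Thus \eqref{rate} with $\lambda=0$ gives \eqref{rate2}.
\end{proof}

\section{Sharpness of the results}

A solution of the heat equation $u_t=\frac52u_{x_1x_1}$ which depends only on $(x_1,t)$ also solves the equation in \eqref{lim}.

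\begin{proof}[Proof of Theorem \ref{thmC}(a)]
Let $Z$ be a standard normal variable. By Theorem \ref{thmA} and monotone convergence,
\[
u^\pm[g](x,T)\ge\lim_{j\to\infty}u[\min\{g,j\}](x,T)=\E\exp\big(\alpha(x_1+\sqrt{5T}Z)^2\big).
\]
The last expectation is infinite when $10\alpha T\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
With $y=x_1$ we have
\[
u=2-(1+10t)^{-1/2}\exp\big(-y^2/(1+10t)\big).
\]
Choose $c\in(0,1)$ such that $u_{yy}\ge c$ for $|y|\le1/2$ and $t\le T$. Let $\chi$ be smooth, even and convex, with $\chi''\le2$ and $\chi(y)=|y|$ for $|y|\ge1$. Put $\eps=c/(12m)$ and
\[
w=u-c\eps(u-1)+c\eps^2\chi(y/\eps).
\]
Since $1-e^{-y^2}\le|y|$, we have $w(\cdot,0)\ge g$. We check that $w$ is a supersolution for $H^-_{m,m}$ when $m$ is large.

If $|y|\le\eps$, then $|w_y|\le3\eps$. The reply $\theta^-=\theta^+$, $d^-=0$ gives
\[
H^-_{m,m}\le\tfrac12w_{yy}+2m|w_y|\le\tfrac12(1-c\eps)u_{yy}+\tfrac32c\le\tfrac52(1-c\eps)u_{yy}=w_t.
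\]

If $|y|>\eps$, then $w_t=\frac52w_{yy}$ and $m|w_y|\ge\frac m2|u_y|+c^2/12$. We claim that $2w_{yy}\ge-m|w_y|$. For $|y|\le1/2$ this holds by convexity. For $|y|\ge1/2$ and large $m$ it holds because $u_y\ne0$ there and $u_{yy}\to0$ as $|y|\to\infty$, uniformly in $t\le T$. As $0\le4-(\xi\cdot e)^2\le2|\xi-2e|^2$ in \eqref{Gm}, the claim gives $G_m(Dw,D^2w)=\frac52w_{yy}=w_t$.

Comparison now yields
\[
u^-_{m,m}(0,T)\le u(0,T)-c\eps\big(u(0,T)-1\big)+c\eps^2.
\]
Since $u(0,T)>1$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(c)]
Let $g(x)$ be the indicator of $\{x_1\in\mathcal N\}$, where
\[
\mathcal N=\Big\{y\in\R:\ \limsup_{J\to\infty}\frac1J\sum_{j=1}^J\cos(j!\,y)>0\Big\}.
\]
By Weyl's theorem \cite{We}, the multiples of $y$ by a sequence of distinct integers are equidistributed modulo $2\pi$ for a.e.\ $y$. Hence $\mathcal N$ is a Lebesgue null set. Let the game start at a time $t<T$, and write $Y=X_1$.

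If the issuer replies with $\theta^-=\theta^+$ and $d^-=0$, then $Y$ is a Brownian motion with bounded drift. By Girsanov's theorem $Y(T)\notin\mathcal N$ almost surely. Thus $U^-=0$.

We now build a strategy for the holder, with $d^+=0$. The reply $\theta^+=\theta^-$ gives $Y$ the variance rate $1$. A second reply gives it a constant variance rate $v>1$. For $n=1$ we take $\theta^+=-\theta^-$ and $v=5$. For $n\ge2$ we take a Borel choice of $\theta^+$ with $|\theta_1^+-\theta_1^-|=1$, and $v=2$.

Put $t_j=T-(j!)^{-2}$; below we consider only large $j$, so that $t_{j-1}\ge t$. On $[t_j,t_{j+1})$ the holder uses the second reply if $\cos(j!\,Y(t_j))<0$. At all other times he uses the first. This defines an element of $\str$.

Fix a control of the issuer. Given $\mathcal F_{t_j}$, the martingale part of $Y(t_{j+1})-Y(t_j)$ is centered Gaussian, by L\'evy's theorem. The drift part is $O((j!)^{-2})$. Hence, uniformly in $\omega$,
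\[
\E\big[\cos(j!\,Y(t_{j+1}))\,\big|\,\mathcal F_{t_j}\big]=f(j!\,Y(t_j))+o(1),
\]
where $f=\max\{e^{-1/2}\cos,\,e^{-v/2}\cos\}$. This function is Lipschitz and periodic, with mean $\bar f>0$.

Given $\mathcal F_{t_{j-1}}$, the variable $j!\,Y(t_j)$ is a Gaussian of variance at least $j^2-1$, up to an error $O(j!/((j-1)!)^2)$. Therefore
\[
\E\big[f(j!\,Y(t_j))\,\big|\,\mathcal F_{t_{j-1}}\big]=\bar f+o(1).
\]
Finally, $j!\,\E|Y(T)-Y(t_{j+1})|\to0$. Averages of bounded martingale differences tend to zero in $L^2$, so these three facts give
\[
\frac1J\sum_{j=1}^J\cos(j!\,Y(T))\to\bar f\quad\text{in }L^1.
\]
A subsequence converges almost surely, and hence $Y(T)\in\mathcal N$ almost surely. The holder thus receives the pay-off $1$ against every control.
\end{proof}

\begin{remark}
For $n=1$ even lower semicontinuity of $g$ does not suffice. Replace $\mathcal N$ by an open superset of small measure. Then $U^+$ is unchanged. The reply $\theta^-=-\theta^+$ makes $X(T)$ Gaussian, so $U^-$ is small at any prescribed $t<T$.

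The digital index option, $g=1$ if $\sum_iw_ie^{x_i}\ge K$ and $g=0$ otherwise, with $w_i,K>0$, does have a value. With $\mathbf 1=(1,\dots,1)$, choose a continuous $g_\delta$ such that $g(x)\le g_\delta(x)\le g(x+\delta\mathbf 1)$. Then
\[
U[g_\delta](x-\delta\mathbf 1,t)\le U^\pm[g](x,t)\le U[g_\delta](x,t).
\]
By \eqref{grad}, applied to $1+g_\delta$, the outer terms differ by $O(\delta)$ when $t<T$.
\end{remark}

\end{document}
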